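\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\RP{\mathbb{RP}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Gr{\mathrm{Gram}}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Split norms and the Kotschick invariant of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kotschick invariant $p(G)$, the least value of $\chi(M)-\sigma(M)$ on closed oriented topological $4$-manifolds with fundamental group $G$. Kirk and Livingston investigated the growth of $p(\Z^n)$ and gave a quadratic upper bound.

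We show that the growth is linear,
\[ p(\Z^n) = 2n + O(\log n), \]
and that $p(\Z^n)=2n-4$ when $n\geq 3$ and $n-1$ is a power of $2$. For every finitely generated abelian group $G$ of rank at least $33$ we also compute the minimum of $\chi-\sigma$ over the manifolds representing any given class in $H_4(G;\Z)$. The main tool is the realisation of Gram matrices in definite forms over group rings, which can be phrased in terms of the split norm of Crowley and Nagy.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

The geography problem for a finitely presented group $G$ asks which pairs $(\sigma,\chi)$ occur as the signature and Euler characteristic of a $4$-manifold with fundamental group $G$. In this paper $4$-manifolds are closed, connected, oriented and topological. A {\em $4$-manifold over $G$} is a $4$-manifold $M$ together with a map $c \colon M \to BG$ which is an isomorphism on fundamental groups, and its {\em class} is $c_*[M] \in H_4(G;\Z)$. If $b^{\pm}(M)$ denote the positive and negative indices of the intersection form, then
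\begin{equation} \label{eq:chi-sigma}
\chi(M)-\sigma(M) = 2 - 2b_1(G) + 2b^-(M).
\end{equation}
For $\alpha \in H_4(G;\Z)$ we set
\[ p(G,\alpha) := \min\{\chi(M)-\sigma(M) \mid \text{$M$ is a $4$-manifold over $G$ with class $\alpha$}\}. \]
The {\em Kotschick invariant} \cite{Ko} is $p(G) := \min_\alpha p(G,\alpha)$. It governs the geography of $G$ for large signature, where the least Euler characteristic is $|\sigma|+p(G)$; see \cite[\S 3]{KL2}.

\subsection{The Kotschick invariant of abelian groups} \label{ss:main}

Every $4$-manifold with fundamental group $\Z^n$ has $b_2 \geq \binom n2$. Kirk and Livingston \cite{KL2} studied how unevenly this homology can be divided between $b^+$ and $b^-$. An even division would give $p(\Z^n) \sim \frac12 n^2$. They showed that $p(\Z^n) \leq \frac{13}{28}n^2$ for infinitely many $n$, leaving the rate of growth undetermined. Our first result determines it.

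\begin{theorem} \label{t:growth}
If $G$ is a finitely generated abelian group of rank $n \geq 3$, then
\[ 2n - 12\log_2 n \;\leq\; p(G) \;\leq\; 2n-4. \]
If $n-1$ is a power of $2$, then $p(G)=2n-4$.
\end{theorem}

Theorem~\ref{t:growth} follows from a computation for each class $\alpha$ separately. Consider the symmetric form
\[ F_\alpha \colon H^2(G;\R) \times H^2(G;\R) \to \R, \quad (u,v) \mapsto \langle u \cup v, \alpha \rangle, \]
and let $\nu(\alpha) := b_2(G) - b^+(F_\alpha)$ be the number of its non-positive eigenvalues.

\begin{theorem} \label{t:class}
Let $G$ be a finitely generated abelian group of rank $n \geq 1$ and let $\alpha \in H_4(G;\Z)$.

a) We have $\;2\nu(\alpha)-2n+2 \,\leq\, p(G,\alpha) \,\leq\, \max\bigl\{2\nu(\alpha)-2n+2,\; 2\lfloor n/2\rfloor\bigr\}$.

b) If $n \geq 33$, then $p(G,\alpha) = 2\nu(\alpha)-2n+2$.
\end{theorem}

For such a group $H^*(G;\R)$ is the exterior algebra on $V := H^1(G;\R) \cong \R^n$. The definitions $F_\alpha(A,B) = \alpha(A \wedge B)$ and $\nu(\alpha)$ make sense for every real $4$-form $\alpha \in (\Lambda^4V)^*$, and we let $\nu_n$ be the least value of $\nu(\alpha)$. We estimate it as follows.

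\begin{theorem} \label{t:nu}
Let $n \geq 3$.

a) We have $\nu_n \leq 2n-3$.

b) We have $\nu_n \geq 2n-6\log_2 n$. Moreover $\nu_n = 2n-3$ if $n-1$ is a power of $2$, and $\nu_n \geq \frac32(n-1)$ if $n \geq 33$.
\end{theorem}

\noindent
Part a) is proved with an explicit form $\alpha$. Part b) holds because $\nu_n$ is the rank of a trivial bundle containing the tangent bundle of $\RP^{n-1}$.

\begin{corollary} \label{c:geog}
Let $G$ be a finitely generated abelian group of rank $n \geq 33$. Then $p(G)=2\nu_n-2n+2$. Given $\alpha\in H_4(G;\Z)$, for all sufficiently large $\sigma$ the pair $(\sigma,\chi)$ is realised by a $4$-manifold over $G$ with class $\alpha$ if and only if
\[ \chi \equiv \sigma \bmod 2 \qquad \text{and} \qquad \chi \geq \sigma + 2\nu(\alpha)-2n+2. \]
\end{corollary}

\subsection{Split norms of definite forms} \label{ss:idea}

Crowley and Nagy \cite[\S 4.3]{CN} associate to a nonsingular form $(X,\lambda)$ with a homomorphism $f \colon X \to B$ its {\em split norm}, which is obtained by pushing the inverse of $\lambda$ forward along $f$. They prove that the split norm is the only information that $f$ adds to the Witt class, and that it takes every value in the relevant quadratic tensor product \cite[Theorem 1.2]{CN}.

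The proofs of both inequalities in Theorem~\ref{t:class} can be phrased in terms of split norms. For the lower bound, $F_\alpha$ is the split norm of the intersection form with respect to $c_* \colon H_2(M;\R) \to H_2(G;\R)$. For the upper bound we need to realise prescribed Gram matrices over $\Z G$, which can be viewed as split norms. The analogous forms over $\Z$ in \cite{CN} are metabolic, and adding them to a manifold would increase $b^-$. By \eqref{eq:chi-sigma} the forms which we can add at no cost are the positive definite ones, so we ask which split norms these realise. Proposition~\ref{p:realise} gives a sufficient condition in terms of unitary representations, and it leads to the following criterion.

Let $\lambda_M$ be the $\Z G$-valued intersection form on $\pi_2(M)$. We call $v_1,\dots,v_k \in \pi_2(M)$ a {\em negative $k$-frame} if there is an $\epsilon>0$ such that the matrix $(\lambda_M(v_i,v_j))$ is at most $-\epsilon$ in every unitary representation of $G$.

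\begin{theorem} \label{t:split}
Let $M$ be a $4$-manifold whose fundamental group is good in the sense of Freedman, and let $k \geq 1$. The following are equivalent:
\begin{enumerate}
\item[a)] The module $\pi_2(M)$ contains a negative $k$-frame.
\item[b)] For some $m \geq 0$ and some $4$-manifold $M'$ there is an orientation preserving homeomorphism
\[ M \,\sharp\, m\CP^2 \cong M' \,\sharp\, k(S^2 \times S^2). \]
\end{enumerate}
\end{theorem}

\noindent
In b) we have $b^-(M')=b^-(M)-k$. For abelian $G$, condition a) is an open condition on a family of matrices over the character group, and we verify it by obstruction theory.

\subsection{Earlier work} \label{ss:earlier}

Hausmann and Weinberger \cite{HW} introduced the minimal Euler characteristic $q(G)$, and Kotschick \cite{Ko} introduced $p(G)$. Kirk and Livingston computed $q(\Z^n)$ for all $n$ in \cite{KL1}; it is asymptotic to $\frac12n^2$. Their paper \cite{KL2} is the closest to ours. It introduces the invariants $p(G,\alpha)$, written there as $p_{+,\alpha}(G)$, treats $\Z^n$ in detail for $n \leq 6$, and proves the bound $\frac{13}{28}n^2$ quoted above. We know of no later improvement of that bound. The use of $F_\alpha$ to bound $b^\pm(M)$ from below is also due to them, and the first inequality of Theorem~\ref{t:class}\,a) is a form of their argument. Later work has treated finite groups \cite{AH} and $3$-manifold groups \cite{SW}.

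We borrow three further ideas. The proof of Proposition~\ref{p:realise} combines the standard separation argument for sums of squares in group algebras (see Netzer and Thom \cite{NT}, and Dritschel \cite{Dr} for $\Z^n$) with rational rounding as in Ozawa \cite{O}. The subspace used for Theorem~\ref{t:nu}\,a) is a skew analogue of one used by Johnston \cite{J} in his study of the partial transpose. The link between nonsingular bilinear maps and immersions of projective spaces is classical \cite{Gi}, and the non-immersion theorem which we apply is due to Davis \cite{Da}.

\subsection{Questions which remain} \label{ss:remain}

Our lower bounds hold in particular for smooth manifolds. The upper bounds use Freedman's theorem, and we do not know whether they hold smoothly; Miller Eismeier \cite{ME} has shown that the smooth and topological versions of $q(G)$ can differ. We do not estimate the integer $m$ in Theorem~\ref{t:split}, so we cannot say how large $\sigma$ must be in Corollary~\ref{c:geog}. Finally, for general $n$ we determine $\nu_n$ only up to the logarithmic error in Theorem~\ref{t:nu}.

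\subsection*{Organisation}

Section~\ref{s:prelim} introduces split norms in the form we need and proves the lower bound for $p(G,\alpha)$. In Section~\ref{s:definite} we realise split norms by definite forms and prove Theorem~\ref{t:split}. In Section~\ref{s:frames} we construct negative frames over abelian groups and prove Theorem~\ref{t:class}\,a). Section~\ref{s:forms} proves Theorem~\ref{t:nu} and deduces the remaining results.

\section{Preliminaries} \label{s:prelim}

In this section we fix our conventions for forms and collect the facts about $4$-manifolds which are used later.

\subsection{Extended forms and their split norms} \label{ss:norms}

Let $R$ be $\R$ with the trivial involution, or a group ring with the involution $\ol g = g^{-1}$. We write $A^*$ for the conjugate transpose of a matrix $A$. Hermitian forms on left $R$-modules satisfy $\lambda(ax,by)=a\lambda(x,y)\ol b$. For a tuple $v=(v_1,\dots,v_k)$ we put $\Gr(v) := (\lambda(v_i,v_j))$.

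\begin{definition} \label{d:norm}
An {\em extended form} with target $R^k$ is a triple $(X,\lambda,f)$, where $\lambda$ is a nonsingular hermitian form on a finitely generated free module $X$ and $f \colon X \to R^k$ is linear. It is {\em full} if $f$ is surjective. There are unique $f_1,\dots,f_k \in X$ with
\[ f(x) = \bigl(\lambda(x,f_1),\dots,\lambda(x,f_k)\bigr), \]
and the {\em split norm} of $(X,\lambda,f)$ is the hermitian matrix
\[ F(X,\lambda,f) := \Gr(f_1,\dots,f_k). \]
\end{definition}

\noindent
Invariantly, the split norm is the form on the dual of the target obtained by pulling back $\lambda^{-1}$ along $f^*$. For $R=\Z$ it is the split norm of \cite{CN} for the form parameter $Q^+ \oplus \Z^k$, once $\Z^k \otimes_\Z Q^+ = \Gamma(\Z^k)$ is identified with the group of symmetric matrices.

\begin{example} \label{ex:definite}
Let $\langle 1\rangle^m$ denote the form on $R^m$ with an orthonormal basis. If the vectors $f_i$ are the rows of a $k \times m$ matrix $B$, then the split norm is $BB^*$.
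\end{example}

\begin{lemma} \label{l:kernel}
Let $(X,\lambda,f)$ be a full extended form over $\R$ whose split norm has $\nu$ non-positive eigenvalues. Then the restriction of $\lambda$ to $\Ker(f)$ has negative index $b^-(\lambda)-\nu$.
\end{lemma}

\begin{proof}
Since $f$ is surjective, the $f_i$ form a basis of a subspace $A$, and $\Ker(f)=A^\perp$. Write $A = A_+ \perp A_- \perp A_0$ with positive definite, negative definite and null summands, so that $\nu = \dim A_- + \dim A_0$. Then
\[ X = A_+ \perp A_- \perp H \perp X', \]
where $H$ is hyperbolic with lagrangian $A_0$, and $A^\perp = A_0 \perp X'$. The negative index of $X'$ is $b^-(\lambda)-\dim A_- - \dim A_0$.
\end{proof}

\subsection{Four-manifolds over $G$} \label{ss:manifolds}

Every class in $H_4(G;\Z)$ is the class of a smooth $4$-manifold over $G$; see \cite[\S 2]{KL2}. Connected sum with a simply-connected manifold does not change the class, and there is an orthogonal decomposition
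\[ \pi_2(M \,\sharp\, m\CP^2) = \pi_2(M) \oplus \langle 1 \rangle^m. \]
For every coefficient module $A$, the spectral sequence of the universal cover gives an exact sequence
\begin{equation} \label{eq:hopf}
H_3(G;A) \to \pi_2(M) \otimes_{\Z G} A \to H_2(M;A) \xrightarrow{c_*} H_2(G;A) \to 0.
\end{equation}

\begin{proposition} \label{p:lower}
Let $M$ be a $4$-manifold over $G$ with class $\alpha$. On the span of the spherical classes in $H_2(M;\R)$, the intersection form has negative index $b^-(M)-\nu(\alpha)$. In particular $b^-(M) \geq \nu(\alpha)$.
\end{proposition}

\begin{proof}
By \eqref{eq:hopf}, the intersection form and $c_* \colon H_2(M;\R) \to H_2(G;\R)$ make up a full extended form, and $\Ker(c_*)$ is the span of the spherical classes. By Poincar\'e duality the split norm is
\[ (u,v) \mapsto \langle c^*u \cup c^*v,[M]\rangle = F_\alpha(u,v). \]
Now apply Lemma~\ref{l:kernel}.
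\end{proof}

We will use the following consequence of the sphere embedding theorem. It applies to good groups, and these include all finitely generated abelian groups.

\begin{theorem}[Freedman; {\cite[\S 5.1 and Theorem 10.3]{FQ}}, see also \cite{PRT}] \label{t:freedman}
Let $M$ be a $4$-manifold with good fundamental group. If $x_1,y_1,\dots,x_k,y_k \in \pi_2(M)$ satisfy
\[ \lambda_M(x_i,x_j)=\lambda_M(y_i,y_j)=0 \qquad \text{and} \qquad \lambda_M(x_i,y_j)=\delta_{ij}, \]
then $M \cong M' \,\sharp\, k(S^2\times S^2)$ for some $4$-manifold $M'$.
\end{theorem}

\begin{remark}
The usual statement also asks that the self-intersection numbers $\mu(x_i)$ and $\mu(y_i)$ vanish. This is automatic for oriented $M$. If $\lambda_M(x,x)=0$, then Wall's formula $\lambda_M(x,x)=\mu(x)+\ol{\mu(x)}+e(x)$ from \cite[Theorem 5.2]{W} shows that an immersed sphere representing $x$ has even normal Euler number $e(x)$. After cusp homotopies we may take $e(x)=0$. Then $\mu(x)=0$, because $a \mapsto a+\ol a$ is injective on $\Z G/\{b-\ol b\}$.
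\end{remark}

\section{Split norms of definite forms} \label{s:definite}

In this section $G$ is an arbitrary group. We first realise split norms by the forms $\langle 1\rangle^m$, and then prove Theorem~\ref{t:split}.

\subsection{The realisation of positive matrices}

\begin{definition}
A hermitian matrix $P \in M_k(\R G)$ is {\em strictly positive} if there is an $\epsilon>0$ such that $\rho(P) \geq \epsilon$, as an operator on $\mathcal H^k$, for every unitary representation $\rho$ of $G$ on a Hilbert space $\mathcal H$.
\end{definition}

\begin{proposition} \label{p:realise}
Let $P \in M_k(\Z G)$ be hermitian and strictly positive. Then there are integers $t,m \geq 1$ and a linear map $f \colon (\Z G)^m \to (\Z G)^k$ such that
\[ F(\langle 1\rangle^m,f) = t^2P - I. \]
\end{proposition}

For $K = \Q$ or $\R$, let $\Sigma_K$ be the set of all matrices $BB^*$, where $B$ is a matrix over $KG$ with $k$ rows and any number of columns. It is closed under addition. It is also closed under multiplication by non-negative elements of $K$, since these are sums of squares. For $D \in M_k(KG)$, let $|D|$ be the sum of the absolute values of all coefficients of all entries of $D$.

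\begin{lemma} \label{l:unit}
If $D \in M_k(KG)$ is hermitian, then $|D|\,I + D \in \Sigma_K$.
\end{lemma}

\begin{proof}
Write $D$ as the sum of its monomials $a\,gE_{ij}$, where $a \in K\setminus\{0\}$, $g \in G$ and $E_{ij}$ is a matrix unit. As $D=\frac12(D+D^*)$, it is the sum of the corresponding matrices $\frac a2(gE_{ij}+g^{-1}E_{ji})$. Let $y$ be the column vector $g e_i + \mathrm{sign}(a) e_j$, where $e_1,\dots,e_k$ is the standard basis. Then, whether or not $i=j$,
\[ |a| I + \tfrac a2\bigl(gE_{ij}+g^{-1}E_{ji}\bigr) = \tfrac{|a|}2\bigl( yy^* + (I-E_{ii}) + (I-E_{jj}) \bigr) \in \Sigma_K. \]
Summing over the monomials gives the lemma.
\end{proof}

\begin{lemma} \label{l:real}
Let $P \in M_k(\R G)$ be hermitian, and suppose that $\rho(P) \geq 2\epsilon>0$ for every unitary representation $\rho$. Then $P-\epsilon I \in \Sigma_\R$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l:unit}, $I$ is an algebraic interior point of the convex cone $\Sigma_\R$ in the space of hermitian matrices. By the Hahn--Banach theorem there is a linear functional $\phi$ on this space with
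\[ \phi(\Sigma_\R) \geq 0, \qquad \phi(I)=1 \qquad \text{and} \qquad \phi(P-\epsilon I) \leq 0. \]
Extend it to $M_k(\R G)$ by $\phi(A) := \phi(\frac12(A+A^*))$. For row vectors $x,y \in (\R G)^k$ put $\langle x,y\rangle := \phi(x^*y)$. This form is symmetric, positive semi-definite and invariant under left multiplication by $G$. Dividing by its radical, completing and complexifying, we obtain a unitary representation $\rho$. If $\xi_i$ is the image of the $i$th standard row vector, then
\[ \sum_i \|\xi_i\|^2 = \phi(I) = 1 \qquad \text{and} \qquad \sum_{i,j}\langle \xi_i,\rho(P_{ij})\xi_j\rangle = \sum_{i,j}\phi(P_{ij}E_{ij}) = \phi(P). \]
Hence $\phi(P) \geq 2\epsilon$, which contradicts $\phi(P) \leq \epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:realise}]
By Lemma~\ref{l:real} there are a rational number $\epsilon>0$ and a matrix $B_0$ over $\R G$ with $P-\epsilon I=B_0B_0^*$. Replacing the finitely many non-zero coefficients of $B_0$ by nearby rational numbers gives a matrix $B_1$ over $\Q G$ such that
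\[ D := P-\epsilon I-B_1B_1^* \in M_k(\Q G) \]
satisfies $|D| \leq \epsilon/2$. By Lemma~\ref{l:unit},
\[ P-\tfrac\epsilon2 I = B_1B_1^* + \bigl(D+\tfrac\epsilon2 I\bigr) = B_2B_2^* \]
for some matrix $B_2$ over $\Q G$. Choose $t \geq 1$ so that $tB_2$ has entries in $\Z G$ and $t^2\epsilon/2$ is an integer. Then
\[ t^2P-I = (tB_2)(tB_2)^* + \bigl(\tfrac{t^2\epsilon}2-1\bigr)I = BB^*, \]
where $B$ consists of $tB_2$ followed by $\frac{t^2\epsilon}2-1$ copies of $I$. Example~\ref{ex:definite} completes the proof.
\end{proof}

\subsection{Splitting off copies of $S^2\times S^2$}

Note that $v$ is a negative frame precisely when $-\Gr(v)$ is strictly positive.

\begin{proof}[Proof of Theorem~\ref{t:split}]
Let $v$ be a negative $k$-frame and apply Proposition~\ref{p:realise} to $P=-\Gr(v)$. With $f_1,\dots,f_k \in \langle 1\rangle^m$ as in Definition~\ref{d:norm}, the classes
\[ w_i := tv_i+f_i \in \pi_2(M) \oplus \langle 1\rangle^m = \pi_2(M \,\sharp\, m\CP^2) \]
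satisfy
\[ \Gr(w) = -t^2P + F(\langle 1\rangle^m,f) = -I. \]
Add $2k$ further copies of $\CP^2$, with generators $c_1,c_1',\dots,c_k,c_k'$. The classes
\[ x_i := w_i+c_i \qquad \text{and} \qquad y_i := -w_i-c_i' \]
satisfy the hypotheses of Theorem~\ref{t:freedman}. This gives b), with $m+2k$ in place of $m$.

Conversely, if b) holds, then the summands $S^2\times S^2$ provide $k$ classes in $\pi_2(M)\oplus\langle1\rangle^m$ with Gram matrix $-2I$. Write them as $v_i+u_i$ according to this decomposition. Then $-\Gr(v) = 2I+\Gr(u)$, and $\Gr(u) \in \Sigma_\R$. Hence $v$ is a negative frame.
\end{proof}

\section{Negative frames over abelian groups} \label{s:frames}

In this section we prove Theorem~\ref{t:class}\,a). Throughout, $G$ is a finitely generated abelian group of rank $n \geq 1$, and $M$ is a smooth $4$-manifold over $G$ with class $\alpha$.

\subsection{The intersection form at a character}

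The character group $\wh G := \Hom(G,U(1))$ is a finite disjoint union of $n$-tori. It has the involution $\rho \mapsto \ol\rho$, whose fixed points are the finitely many real characters. A matrix $A$ over $\R G$ defines a continuous function $\rho \mapsto A(\rho)$ on $\wh G$ with $A(\ol\rho)=\ol{A(\rho)}$. By the spectral theorem, a hermitian matrix is strictly positive if and only if it is positive definite at every character.

Since $\Z G$ is Noetherian, $\pi_2(M)$ is finitely generated. Choose generators $z=(z_1,\dots,z_r)$ and put $L := \Gr(z) \in M_r(\Z G)$.

\begin{lemma} \label{l:inertia}
a) The real symmetric matrix $L(1)$ has negative index $b^-(M)-\nu(\alpha)$.

b) For every $\rho \neq 1$, the hermitian matrix $L(\rho)$ has rank $\chi(M)$ and negative index $b^-(M)-n+1$.
\end{lemma}

\begin{proof}
Part a) follows from Proposition~\ref{p:lower}, since $L(1)$ is the Gram matrix of a spanning set of the spherical classes.

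b) We have $H_*(G;\C_\rho)=0$, because an element $g$ with $\rho(g)\neq1$ acts on this homology both trivially and by a scalar different from $1$. So $H_i(M;\C_\rho)=0$ for $i=0,1$, and also for $i=3,4$ by Poincar\'e duality. Hence $H_2(M;\C_\rho)$ has dimension $\chi(M)$. Its intersection form is nonsingular, and it has signature $\sigma(M)$ by the index theorem \cite{AS}, since a flat line bundle is rationally trivial. By \eqref{eq:hopf} the classes $z_j$ span $H_2(M;\C_\rho)$, and their Gram matrix is $L(\rho)$. Therefore $L(\rho)$ has rank $\chi(M)$ and negative index $\frac12(\chi(M)-\sigma(M))$, which equals $b^-(M)-n+1$ by \eqref{eq:chi-sigma}.
\end{proof}

\subsection{The construction of negative frames}

\begin{proposition} \label{p:frame}
Let $N$ be an integer with
\[ N \geq \nu(\alpha), \qquad N \geq \tfrac32(n-1) \qquad \text{and} \qquad k := b^-(M)-N \geq 1. \]
Then $\pi_2(M)$ contains a negative $k$-frame.
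\end{proposition}

\begin{proof}
Consider the open set
\[ \mathcal E := \{ (\rho,U) \mid U L(\rho)U^* \text{ is negative definite} \} \subset \wh G \times M_{k\times r}(\C). \]
It is invariant under the involution $(\rho,U) \mapsto (\ol\rho,\ol U)$. We will construct an equivariant continuous section of $\mathcal E \to \wh G$ and then approximate it by a matrix over $\Q G$.

First we identify the fibres. Put $l := N-n+1$, so that $2l \geq n-1$. By Lemma~\ref{l:inertia}\,b), on $\wh G \setminus \{1\}$ the numbers of negative, positive and zero eigenvalues of $L(\rho)$ are constant, and the first of these is $k+l$. The three corresponding spectral projections are therefore continuous there. It follows that locally
\[ L(\rho)=T(\rho)\,\mathrm{diag}(-I_{k+l},I,0)\,T(\rho)^* \]
with $T$ continuous and invertible. So $\mathcal E$ is a fibre bundle over $\wh G\setminus\{1\}$, with fibre the space of block matrices $(U_-,U_+,U_0)$ such that $U_-U_-^*-U_+U_+^*$ is positive definite. Scaling $U_+$ and $U_0$ to zero deforms this fibre to the space of $k\times(k+l)$ matrices of rank $k$. This has the homotopy type of the Stiefel manifold $V_k(\C^{k+l})$, which is $2l$-connected. Hence the fibre is $(n{-}1)$-connected.

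Next we define the section near the trivial character. By Lemma~\ref{l:inertia}\,a) and the inequality $N \geq \nu(\alpha)$, there is a real matrix $U_1$ with $(1,U_1) \in \mathcal E$. Since $\mathcal E$ is open, the constant $U_1$ is an equivariant section over a small invariant closed ball $D$ around $1$ which contains no other real character.

Choose an equivariant triangulation of $\wh G \setminus \mathrm{int}(D)$ in which every open simplex is either a fixed vertex or is disjoint from its image under the involution. At a fixed vertex $\rho$ the matrix $L(\rho)$ is real and has negative index $k+l \geq k$, so the fibre contains a real matrix. We take this as the value of the section. The remaining simplices outside $\partial D$ come in pairs and have dimension at most $n$. Proceeding by induction on dimension, we extend the section over one simplex of each pair, using the connectivity of the fibre, and over the other by equivariance. The result is a continuous map $U \colon \wh G \to M_{k\times r}(\C)$ with
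\[ U(\ol\rho)=\ol{U(\rho)} \qquad \text{and} \qquad (\rho,U(\rho)) \in \mathcal E \quad \text{for all $\rho$}. \]

By the Stone--Weierstrass theorem, $U$ is a uniform limit of matrices over $\C G$. Since $U$ is equivariant, the matrices obtained by taking the real parts of their coefficients also converge to $U$. So $U$ is a uniform limit of matrices over $\Q G$. As $\wh G$ is compact and $\mathcal E$ is open, some matrix $U'$ over $\Q G$ is a section of $\mathcal E$, and after multiplying by a positive integer we may assume that its entries lie in $\Z G$. The classes $v_i := \sum_j U'_{ij}z_j$ have Gram matrix $U'LU'^*$, which is negative definite at every character. They form the required frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}\,a)]
The first inequality follows from Proposition~\ref{p:lower} and \eqref{eq:chi-sigma}. For the second, let
\[ N := \max\bigl\{\nu(\alpha),\; n-1+\lfloor n/2\rfloor\bigr\}, \]
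so that $N \geq \frac32(n-1)$. Choose a smooth $4$-manifold $M$ over $G$ with class $\alpha$. After adding copies of $-\CP^2$, we may assume that $k := b^-(M)-N \geq 1$. Proposition~\ref{p:frame} and Theorem~\ref{t:split} give a homeomorphism
\[ M \,\sharp\, m\CP^2 \cong M' \,\sharp\, k(S^2\times S^2). \]
The manifold $M'$ is a $4$-manifold over $G$ with class $\alpha$, and $b^-(M')=N$. By \eqref{eq:chi-sigma} we have $p(G,\alpha) \leq 2N-2n+2$, as required.
\end{proof}

\section{The index of a $4$-form} \label{s:forms}

In this section we prove Theorem~\ref{t:nu}, and then deduce the remaining results of the Introduction. Let $V$ be a real vector space with basis $e_1,\dots,e_n$, where $n \geq 3$. For $\alpha \in (\Lambda^4V)^*$, the number $\nu(\alpha)$ is the least codimension of a subspace of $\Lambda^2V$ on which $F_\alpha$ is positive definite.

\subsection{An almost definite form}

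Write elements of $\Lambda^2V$ as $A=\sum_{i<j}A_{ij}\,e_i\wedge e_j$, and define the subspace
\[ \mathcal P := \Bigl\{ A \in \Lambda^2V \Bigm| \sum_{i<j,\ i+j=s}A_{ij}=0 \ \text{ for } 3 \leq s \leq 2n-1 \Bigr\}, \]
which has codimension $2n-3$. Put $t := n^2$, and for $a<b<c<d$ set
\[ \alpha_0(e_a\wedge e_b\wedge e_c\wedge e_d) :=
\begin{cases}
-t^{s^2} & \text{if $a+d=b+c=s$,} \\
0 & \text{if $a+d \neq b+c$.}
\end{cases} \]
Theorem~\ref{t:nu}\,a) is a consequence of the following

\begin{proposition} \label{p:positive}
The form $F_{\alpha_0}$ is positive definite on $\mathcal P$.
\end{proposition}

\begin{proof}
Expanding $A \wedge A$ gives
\begin{equation} \label{eq:pfaff}
F_{\alpha_0}(A,A) = -2\sum_s t^{s^2} \sum_{\substack{a<b<c<d\\ a+d=b+c=s}} \bigl( A_{ad}A_{bc} + A_{ab}A_{cd} - A_{ac}A_{bd} \bigr).
\end{equation}
Let $A \in \mathcal P$, and put $\zeta_{ij} := t^{(i+j)^2/2}A_{ij}$ and $\|\zeta\|^2 := \sum_{i<j}\zeta_{ij}^2$.

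Two distinct pairs of indices with the same sum are nested. So for fixed $s$ the products $A_{ad}A_{bc}$ run once over all unordered pairs of distinct coordinates $A_{ij}$ with $i+j=s$. These coordinates sum to zero, and hence
\[ -2\sum A_{ad}A_{bc} = \sum_{i+j=s}A_{ij}^2. \]
The first products in \eqref{eq:pfaff} therefore contribute exactly $\|\zeta\|^2$.

In each of the other products, the two factors have index sums $s-h$ and $s+h$ for some $h \geq 1$; here $h=d-b$ for $A_{ab}A_{cd}$ and $h=d-c$ for $A_{ac}A_{bd}$. Since $\frac12\bigl((s-h)^2+(s+h)^2\bigr)=s^2+h^2$, we have
\[ 2t^{s^2}|A_{ab}A_{cd}| = 2t^{-h^2}|\zeta_{ab}\zeta_{cd}| \leq t^{-1}\bigl(\zeta_{ab}^2+\zeta_{cd}^2\bigr), \]
and similarly for $A_{ac}A_{bd}$. A given $\zeta_{ij}$ occurs in at most $\binom{n-2}2$ of these estimates. Therefore
\[ F_{\alpha_0}(A,A) \geq \Bigl(1-t^{-1}\tbinom{n-2}2\Bigr)\|\zeta\|^2 \geq \tfrac12\|\zeta\|^2. \qedhere \]
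\end{proof}

\subsection{Immersions of projective spaces}

Let $\omega(j)$ denote the number of ones in the binary expansion of $j$. We use the following result.

\begin{theorem}[Davis \cite{Da}] \label{t:davis}
For every $j \geq 1$, the projective space $\RP^{2(j+\omega(j)-1)}$ does not immerse in $\R^{4j-2\omega(j)}$.
\end{theorem}

\noindent
When $j$ is a power of $2$ this is the classical bound from Stiefel--Whitney classes.

\begin{lemma} \label{l:immersion}
If $j \geq 1$ and $2(j+\omega(j)-1) \leq n-1$, then $\nu_n \geq 4j-2\omega(j)+1$.
\end{lemma}

\begin{proof}
Let $F_\alpha$ be positive definite on a subspace $\mathcal P' \subset \Lambda^2V$ of codimension $\nu_n$. We have $F_\alpha(u\wedge v,u\wedge v)=0$ for all $u,v \in V$. So the bilinear map
\[ \phi \colon V\times V \to \Lambda^2V/\mathcal P' \cong \R^{\nu_n}, \quad (u,v) \mapsto [u\wedge v], \]
is non-zero on every linearly independent pair.

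Put $d := 2(j+\omega(j)-1)$ and choose a subspace $\R^{d+1} \subseteq V$. The tangent bundle of $\RP^d$ is
\[ \{(u,v) \in S^d \times \R^{d+1} \mid u \perp v\}\big/\,(u,v)\sim(-u,-v), \]
so $\phi$ embeds it in the trivial bundle of rank $\nu_n$. As $d$ is even and positive, $\RP^d$ is not parallelisable, and so $\nu_n>d$. By Hirsch's theorem \cite{Hi}, $\RP^d$ immerses in $\R^{\nu_n}$. The lemma now follows from Theorem~\ref{t:davis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nu}\,b)]
Put $d := n-1$ and $r := \lfloor \log_2 d\rfloor$. If $d=2^r$, then Lemma~\ref{l:immersion} with $j=2^{r-1}$ gives $\nu_n \geq 2d-1=2n-3$, and equality holds by Part a).

The bound $\nu_n \geq 2n-6\log_2n$ is trivial for $n=3,4$. For $n \geq 5$ take $j := \lfloor d/2\rfloor-r+1$. Then $1 \leq j<2^r$, so $\omega(j) \leq r$ and $2(j+\omega(j)-1) \leq d$. Lemma~\ref{l:immersion} gives
\begin{equation} \label{eq:log}
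\nu_n \geq 4\lfloor d/2\rfloor-6r+5 \geq 2d-6r+3 > 2n-6\log_2n.
\end{equation}

It remains to show that $\nu_n \geq \frac32d$ for $d \geq 32$. This follows from \eqref{eq:log} when $d \geq 12r-6$, which is the case for $54 \leq d \leq 63$ and for $d \geq 66$. For the other values we apply Lemma~\ref{l:immersion} as follows:
\[
\begin{array}{c||c|c|c|c}
d & 32,\dots,41 & 42,\dots,49 & 50,\dots,53 & 64,\,65 \\ \hline
j & 16 & 20 & 24 & 32 \\ \hline
\text{lower bound for $\nu_n$} & 63 & 77 & 93 & 127
\end{array}
\]
In each column the bound is at least $\frac32d$.
\end{proof}

\subsection{Computing the Kotschick invariant}

Let $G$ be a finitely generated abelian group of rank $n \geq 3$ and let $V=H^1(G;\R)$. The image of $H_4(G;\Z)$ is a lattice in $H_4(G;\R)=(\Lambda^4V)^*$. Positive definiteness of $F_\alpha$ on a fixed subspace is an open condition on $\alpha$, and it is preserved by positive scaling. Hence
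\begin{equation} \label{eq:integral}
\min\{\nu(\alpha) \mid \alpha \in H_4(G;\Z)\} = \nu_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
By Theorem~\ref{t:class}\,a) and \eqref{eq:integral},
\[ 2\nu_n-2n+2 \leq p(G) \leq \max\bigl\{2\nu_n-2n+2,\; 2\lfloor n/2\rfloor\bigr\}. \]
The right hand side is at most $2n-4$, by Theorem~\ref{t:nu}\,a) and because $n \geq 3$. By Theorem~\ref{t:nu}\,b) the left hand side is at least $2n-12\log_2n$, and it equals $2n-4$ when $n-1$ is a power of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}\,b) and Corollary~\ref{c:geog}]
Let $n \geq 33$. By Theorem~\ref{t:nu}\,b), the even integer $2\nu(\alpha)-2n+2$ is at least $n-1$, and so at least $2\lfloor n/2\rfloor$. The two bounds in Theorem~\ref{t:class}\,a) therefore agree, which proves Theorem~\ref{t:class}\,b). The formula for $p(G)$ follows from \eqref{eq:integral}.

The two conditions on $(\sigma,\chi)$ in the corollary are necessary, by \eqref{eq:chi-sigma} and the definition of $p(G,\alpha)$. Conversely, let $M$ attain $p(G,\alpha)$. Every pair which satisfies these conditions and has $\sigma \geq \sigma(M)$ is realised by a connected sum of $M$ with copies of $\CP^2$ and $S^2\times S^2$.
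\end{proof}

\end{document}
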